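\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ms}{\mu_\star}
\DeclareMathOperator*{\argmin}{argmin}

\title{An Elementary Analysis of Mean Estimation\\
via Empirical Characteristic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bahmani's error bound for the mean
estimator built from the empirical characteristic function in a separable
Banach space. The bound is obtained in its full generality and with the
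original constants. The original argument rests on Bousquet's form of
Talagrand's concentration inequality, and through it on the entropy method.
We use instead a telescoping argument in which the samples are revealed one
at a time and those not yet revealed are counted twice. Each step follows from
the convexity of the maximum. No result from the theory of concentration of
measure or of empirical processes is assumed.
\end{abstract}

\section{Introduction}

Consider a random variable $X$ in a separable real Banach space
$(\B,\norm{\cdot})$ with dual $(\B^*,\norm{\cdot}_*)$. We observe independent
copies $X_1,\dotsc,X_n$ of $X$ and wish to estimate $\ms=\E X$. Write
$Y=X-\ms$ and $Y_i=X_i-\ms$. We assume that the covariance operator
$\varSigma_\star w=\E(w(Y)Y)$ has a finite operator norm
$\sigma^2=\norm{\varSigma_\star}_{\mathrm{op}}$, as it does whenever it is
nuclear. This assumption is used only through
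\begin{equation}
  \E\,w(Y)=0\,,\qquad
  \E\bigl(w(Y)^2\bigr)=w(\varSigma_\star w)\le\sigma^2\norm{w}_*^2\,,
  \qquad w\in\B^*\,.
  \label{eq:moments}
\end{equation}
The benchmark for the error at confidence $1-\delta$ is the \emph{sub-Gaussian
rate} $(C_n+\sigma\sqrt{\log(1/\delta)})/\sqrt n$. Here
\[
  C_n=\frac1{\sqrt n}\,\E\norm{\sum_{i=1}^n\varepsilon_iY_i}\,,
\]
and $\varepsilon_1,\dotsc,\varepsilon_n$ are uniform random signs, independent
of each other and of everything else.

Bahmani \citep{Bah21} showed that fitting a linear function to the imaginary
part of the empirical characteristic function attains this rate, up to a
mean-dependent term of order $n^{-2/3}$. The one hard step in his proof is a
variance-sensitive tail bound for the supremum of an empirical process, which
he takes from Bousquet \citep{Bou02}. We show that this step can be carried out
directly in a few lines. The whole theorem then has a proof of about two
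pages, whose only probabilistic tools are the inequalities of Jensen and
Markov.

\section{The Estimator and Its Error Bound}

Fix a radius $r>0$, which is allowed to depend on $n$, and put
$W=\{w\in\B^*:\norm{w}_*\le r\}$. The estimator of \citep{Bah21} is
\begin{equation}
  \hat\mu\in\argmin_{\mu\in\B}J(\mu)\,,\qquad
  J(\mu)=\frac1r\sup_{w\in W}
  \Bigl|w(\mu)-\frac1n\sum_{i=1}^n\sin w(X_i)\Bigr|\,.
  \label{eq:estimator}
\end{equation}
The average in \eqref{eq:estimator} is the imaginary part of the empirical
characteristic function $\varphi_n(w)=n^{-1}\sum_ie^{\imath w(X_i)}$. The
result we prove is the following.

\begin{thm}[{\citep[Theorem 1]{Bah21}}]\label{thm:main}
Let $\delta\in(0,1)$ and $L=\log(1/\delta)$. For each $r>0$, with probability
at least $1-\delta$, every minimizer $\hat\mu$ in \eqref{eq:estimator}
satisfies
\begin{equation}
  \norm{\hat\mu-\ms}\le
  \frac{24\,C_n}{\sqrt n}+\sqrt{\frac{8\sigma^2L}{n}}+\frac{16L}{3nr}
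  +\frac13r^2\norm{\ms}^3+r\sigma^2\,.
  \label{eq:main}
\end{equation}
Consequently, if $\epsilon>0$ and $r$ satisfy
\begin{equation}
  \epsilon\ge\max\left\{\frac{96\,C_n+12\sigma\sqrt L}{\sqrt n},\
  9\Bigl(\frac Ln\Bigr)^{2/3}\norm{\ms}\right\}\,,
  \qquad r=\frac{22L}{n\epsilon}\,,
  \label{eq:accuracy}
\end{equation}
then $\norm{\hat\mu-\ms}\le\epsilon$ with probability at least $1-\delta$.
\end{thm}

\subsection{Where the simplification comes from}

The theorem reduces quickly to a tail bound for
$Z=\max(\xi_1+\dotsb+\xi_n)$, the largest coordinate of a sum of independent,
centered, bounded random vectors. In the application their coordinates have
variance at most $r^2\sigma^2$, and it is essential to use this. The bounded
differences inequality ignores the variance, and for the radius in
\eqref{eq:accuracy} it would give an error of order $\epsilon\sqrt{n/L}$.

The proof of Bousquet's inequality \citep{Bou02,Bou03} (see also
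\citep[Chapter 12]{BLM13}) brings in the variance in four stages:
tensorization of entropy, a modified logarithmic Sobolev inequality, a
decoupling of the increments of $Z$ from the weight $e^{\lambda Z}$, and the
integration of a differential inequality for the Laplace transform. We need
none of these. We follow the sequence
\begin{equation}
  \E\Bigl(\max\bigl(\xi_1+\dotsb+\xi_k+2\xi_{k+1}+\dotsb+2\xi_n\bigr)
  \Bigm|\xi_1,\dotsc,\xi_k\Bigr)\,,\qquad k=0,\dotsc,n\,,
  \label{eq:interpolation}
\end{equation}
which starts at $2\,\E Z$ and ends at $Z$. At step $k$ the weight of $\xi_k$
drops from two to one. By convexity this creates a downward drift, and the
drift pays for any variance of the step beyond that of a single coordinate.
What is left is the usual calculation behind Bernstein's inequality for a sum
of real random variables.

\subsection{Related work}

Sub-Gaussian estimation of a mean vector is due to Lugosi and Mendelson
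\citep{LM19c}, who also treated general norms \citep{LM19a}. Depersin and
Lecu\'e \citep{DL21} obtained the sub-Gaussian rate for general norms on $\R^d$
through convex programs built on medians of means. These results concern
different estimators and do not yield \eqref{eq:main}. The only earlier proof
of Theorem~\ref{thm:main} that we know is the original one. From it we keep the
bound $\norm{\hat\mu-\ms}\le2J(\ms)$, which Bahmani traces to \citep{LM19c},
the expansion of the sine around $w(\ms)$, and the passage to sines and cosines
of the centered samples. Lemma~\ref{lem:contraction} below is classical. It
combines symmetrization \citep{GZ84} with the contraction principle
\citep[Theorem 4.12]{LT91}, in the one-sided form of \citep{MZ03}, and we
include the standard proof.

The statement of Proposition~\ref{prop:tail} below is also known, since it
follows from Bousquet's inequality. Bounds of this kind originate with
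Talagrand \citep{Tal96}, and were reproved and sharpened by the entropy method
in \citep{Led96,Mas00,Rio02,Bou02,KR05}. Other routes go through the convex
distance inequality \citep{Pan03}, through infimum-convolution inequalities
for product measures \citep{Sam07}, or through a martingale decomposition
combined with comparison inequalities \citep{Mar19}. The last two are the
closest to ours in spirit. Proving a Laplace transform bound one coordinate at
a time, against a modified test function, is an idea familiar from
\citep{Mau91,BG99,Sam07}. Trapping an increment of the maximum between a
centered variable and a constant is a device used in \citep{Bou02,KR05}, and
its consequence \eqref{eq:second-moment} underlies the known variance bound for
$Z$ \citep[Theorem 11.10]{BLM13}. Our contribution is the interpolation
\eqref{eq:interpolation}, which we have not seen used for this purpose. It
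turns that second-moment estimate directly into the exponential bound.

\section{Proofs}

We first prove the theorem, stating the two estimates it needs where they
arise, and then prove those estimates. Since $\B$ is separable, $W$ is compact
and metrizable in the weak$^*$ topology. By dominated convergence, the random
functions of $w$ that appear below are continuous in this topology. Their
suprema can therefore be computed over a fixed countable dense subset of $W$,
and in particular are measurable.

\subsection{Proof of Theorem \ref{thm:main}}

Because $\norm{x}=r^{-1}\sup_{w\in W}|w(x)|$, the triangle inequality and the
minimality of $\hat\mu$ give
$\norm{\hat\mu-\ms}\le J(\hat\mu)+J(\ms)\le2J(\ms)$. By Taylor's formula,
\[
  |\sin(a+y)-a-y\cos a|\le|\sin a-a|+\frac{y^2}2\le\frac{|a|^3}6+\frac{y^2}2\,.
\]
Taking $a=w(\ms)$ and $y=w(Y)$, and using \eqref{eq:moments}, we get
$|\E\sin w(X)-w(\ms)|\le r^3\norm{\ms}^3/6+r^2\sigma^2/2$ for $w\in W$. Hence
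\begin{equation}
  \norm{\hat\mu-\ms}\le\frac{2Z}{nr}+\frac13r^2\norm{\ms}^3+r\sigma^2\,,
  \qquad
  Z=\sup_{w\in W}\sum_{i=1}^n\bigl(\sin w(X_i)-\E\sin w(X)\bigr)\,.
  \label{eq:reduction}
\end{equation}
No absolute value is needed in $Z$, as the sum is odd in $w$. Its summands are
centered, lie in $[-2,2]$, and have variance at most
$\E\bigl((\sin w(X)-\sin w(\ms))^2\bigr)\le r^2\sigma^2$. Thus the following
proposition, proved in Section~\ref{sec:tail}, applies with $v=r^2\sigma^2$.

\begin{prop}\label{prop:tail}
Let $\xi_i=(\xi_{ij})_j$, for $i=1,\dotsc,n$, be independent random vectors
indexed by a common countable set, such that $|\xi_{ij}|\le2$,
$\E\,\xi_{ij}=0$, and $\E\,\xi_{ij}^2\le v$. Let $Z=\sup_j\sum_i\xi_{ij}$. For
every $L>0$, with probability at least $1-e^{-L}$,
\[
  Z\le2\,\E Z+\sqrt{2nvL}+\frac{8L}3\,.
\]
\end{prop}

To bound $\E Z$ we use the next lemma, proved in
Section~\ref{sec:contraction}.

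\begin{lem}\label{lem:contraction}
For a bounded $1$-Lipschitz function $\psi:\R\to\R$, let
\[
  G_\psi(w)=\sum_{i=1}^n\bigl(\psi(w(Y_i))-\E\,\psi(w(Y))\bigr)\,.
\]
Then $\E\sup_WG_\psi\le2r\sqrt n\,C_n$.
\end{lem}

By the addition formula, the sum in \eqref{eq:reduction} equals
$\cos(w(\ms))\,G_{\sin}(w)+\sin(w(\ms))\,G_{\cos}(w)$. Since $G_{\sin}$ is odd
and $G_{\cos}(0)=0$,
\[
  Z\le\sup_W|G_{\sin}|+\sup_W|G_{\cos}|
  \le\sup_WG_{\sin}+\sup_WG_{\cos}+\sup_WG_{-\cos}\,,
\]
so that $\E Z\le6r\sqrt n\,C_n$. Proposition~\ref{prop:tail} now gives
\[
  Z\le12r\sqrt n\,C_n+r\sqrt{2n\sigma^2L}+\frac{8L}3
\]
with probability at least $1-\delta$. Substituting this in
\eqref{eq:reduction} proves \eqref{eq:main}.

Under \eqref{eq:accuracy}, the first two terms of \eqref{eq:main} add up to at
most $\epsilon/4$. The other three are at most $\frac{8}{33}\epsilon$,
$\frac{22^2}{3\cdot9^3}\epsilon$, and $\frac{22}{144}\epsilon$, respectively,
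and each of these is less than $\epsilon/4$.\qed

\subsection{Proof of Proposition \ref{prop:tail}}\label{sec:tail}

We may assume that $\xi_i\in\R^d$, because the maximum over the first $d$
indices increases to $Z$ as $d$ grows. Write $\max(x)$ for the largest
coordinate of $x\in\R^d$, and set
\[
  t=\sqrt{\frac{nv}{2L}}\,,\qquad
  \lambda=\frac1{t+8/3}\,,\qquad
  \theta=\frac{\lambda}{2(1-2\lambda/3)}=\frac1{2t+4}\le\frac14\,.
\]
Summing the exponential series with $m!\ge2\cdot3^{m-2}$ for $m\ge2$ gives
\begin{equation}
  e^{\lambda u}\le1+\lambda(u+\theta u^2)\,,\qquad|u|\le2\,.
  \label{eq:scalar}
\end{equation}
For $k=0,\dotsc,n$, let $S_k=\xi_1+\dotsb+\xi_k$ and define the convex function
\[
  f_k(x)=\E\max\bigl(x+2\xi_{k+1}+\dotsb+2\xi_n\bigr)\,,\qquad x\in\R^d\,.
\]
Then $f_0(S_0)=2\,\E Z$ and $f_n(S_n)=Z$.

Fix $k\ge1$ and $x\in\R^d$. Let $p_j$ be the probability that $j$ is the first
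index at which $x+2\xi_{k+1}+\dotsb+2\xi_n$ attains its maximum. For every
$h\in\R^d$,
\[
  \sum_jp_jh_j\le f_k(x+h)-f_k(x)\le\max(h)\,,
\]
where the lower bound comes from keeping the same index after $h$ is added.
Therefore the random variables
\[
  N=\sum_jp_j\xi_{kj}\,,\qquad M=f_k(x+\xi_k)-f_k(x)
\]
satisfy $-2\le N\le M\le2$. We have $\E N=0$, whence $\E M\ge0$, and
$\E N^2\le v$ by Jensen's inequality. As $M^2-N^2=(M+N)(M-N)\le4(M-N)$, it
follows that
\begin{equation}
  \E M^2\le v+4\,\E M\,.
  \label{eq:second-moment}
\end{equation}
Convexity of $f_k$ gives $2M\le f_k(x+2\xi_k)-f_k(x)$, and the right-hand side
has mean $f_{k-1}(x)-f_k(x)$. Together with \eqref{eq:scalar},
\eqref{eq:second-moment}, and $4\theta\le1$, this yields
\[
  \frac1\lambda\log\E e^{\lambda M}
  \le\E M+\theta\,\E M^2
  \le2\,\E M+\theta v
  \le f_{k-1}(x)-f_k(x)+\theta v\,.
\]
In other words,
\[
  \E e^{\lambda f_k(x+\xi_k)}\le e^{\lambda\theta v}\,e^{\lambda f_{k-1}(x)}
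  \qquad\text{for every }x\in\R^d\,.
\]

Since $\xi_k$ is independent of $S_{k-1}$, we may take $x=S_{k-1}$ and average
to obtain
$\E e^{\lambda f_k(S_k)}\le e^{\lambda\theta v}\,\E e^{\lambda f_{k-1}(S_{k-1})}$.
Chaining these $n$ inequalities gives
\[
  \E e^{\lambda Z}\le e^{\lambda(2\E Z+n\theta v)}\,.
\]
By Markov's inequality, $Z\le2\,\E Z+n\theta v+L/\lambda$ with probability at
least $1-e^{-L}$. The claim follows because $n\theta v=2Lt^2/(2t+4)\le Lt$,
$L/\lambda=Lt+8L/3$, and $2Lt=\sqrt{2nvL}$.\qed

\subsection{Proof of Lemma \ref{lem:contraction}}\label{sec:contraction}

Let $(Y_i')_i$ be an independent copy of $(Y_i)_i$. By Jensen's inequality, and
because exchanging $Y_i$ with $Y_i'$ preserves the joint law,
\[
  \E\sup_WG_\psi
  \le\E\sup_{w\in W}\sum_{i=1}^n
     \varepsilon_i\bigl(\psi(w(Y_i))-\psi(w(Y_i'))\bigr)
  \le2\,\E\sup_{w\in W}\sum_{i=1}^n\varepsilon_i\psi(w(Y_i))\,.
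\]
For any bounded $h:W\to\R$ and any $y\in\B$, averaging over a single sign
$\varepsilon$ gives
\begin{align*}
  \E\sup_w\bigl(h(w)+\varepsilon\psi(w(y))\bigr)
  &=\frac12\sup_{w,w'}\bigl(h(w)+h(w')+\psi(w(y))-\psi(w'(y))\bigr)\\
  &\le\frac12\sup_{w,w'}\bigl(h(w)+h(w')+|w(y)-w'(y)|\bigr)\\
  &=\E\sup_w\bigl(h(w)+\varepsilon\,w(y)\bigr)\,.
\end{align*}
In the last step the absolute value can be dropped by the symmetry between $w$
and $w'$. Applying this to $\varepsilon_1,\dotsc,\varepsilon_n$ in turn, each
time conditionally on all the other variables, removes $\psi$ from every
summand. Hence
\[
  \E\sup_WG_\psi
  \le2\,\E\sup_{w\in W}\sum_{i=1}^n\varepsilon_i\,w(Y_i)
  =2r\sqrt n\,C_n\,,
\]
as claimed.\qed

\end{document}
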